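\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}

\begin{document}
\title{Kingman's coalescent has the shortest trees: extremal inequalities for tree lengths and the site frequency spectrum of exchangeable coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compare a coalescent with multiple mergers to the time-changed Kingman coalescent having the same distribution of the pair coalescence time. For every sample size the latter has the smaller expected total length, and its folded site frequency spectrum is the smaller one in a convex order. The times and sizes of the reproduction events may be deterministic or random with any dependence, so that arbitrary population histories are covered. The length inequality extends to simultaneous mergers of moderate size, and equality in it characterizes Kingman's coalescent. At constant population size both inequalities hold for all $\Xi$-coalescents, and Kingman's total length is even minimal in the increasing convex order. The special case of expected lengths of $\Lambda$-coalescents at constant size settles a conjecture of Der and Plotkin. The proofs use an interpolation between a reproduction event and the Wright-Fisher diffusion, and an inequality of Hermite-Hadamard type for randomly ordered intervals.
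\end{abstract}

\section{Introduction and main results}

The $\Lambda$-coalescents of Pitman \cite{Pi} and Sagitov \cite{Sa} and the $\Xi$-coalescents of Schweinsberg \cite{Sc} and M\"ohle and Sagitov \cite{MS} are the standard alternatives to Kingman's coalescent \cite{Ki} for populations with occasional very large families. Such families are generally expected to cause a surplus of segregating sites and of rare variants. The evidence consists of computations for particular models \cite{BBE,BCEH,SKS} and of limit theorems for large samples. Notably, Diehl and Kersting \cite{DK}, extending work of Berestycki, Berestycki and Limic \cite{BBL2}, proved laws of large numbers for the total and the external length of every $\Lambda$-coalescent without dust, and they observed that Kingman's coalescent has the smallest asymptotic total length.

These limit theorems make no statement about a sample of given size. They also presuppose a constant population size, which matters because population growth produces rare variants as well \cite{EBBF}. In this paper we show that the surplus obeys exact inequalities, valid for each sample size and each population history. The history enters only through the distribution of the coalescence time of two lineages, the quantity which is estimated from a single diploid genome in \cite{LD}.

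We first describe the model. Let $\nabla$ be the set of sequences $p=(p_1,p_2,\ldots)$ with $p_1\ge p_2\ge\cdots\ge0$ and $\sum_i p_i\le1$, and put
\[ p_0:=1-\sum_{i\ge1}p_i\ ,\qquad |p|^2:=\sum_{i\ge1}p_i^2\ . \]
In a \emph{$p$-event} each lineage independently joins family $i\ge1$ with probability $p_i$ and stays apart with probability $p_0$. The lineages within each family merge. An \emph{environment} consists of a continuous nondecreasing function $A:[0,\infty)\to[0,\infty)$ with $A(0)=0$ and of elements $p(t)\in\nabla$, $t>0$, such that $\sum_{s\le t}|p(s)|^2<\infty$ for all $t$. Given the environment, each pair of lineages merges at rate $dA(t)$, and a $p(t)$-event takes place at each time $t$ with $p(t)\ne0$. In bounded time only finitely many events affect a finite sample, so this defines a consistent sequence of $n$-coalescents.

The environment may be random with an arbitrary distribution. If $A(t)=\Xi(\{0\})t$ and the events form a Poisson process with intensity $dt\,\Xi(dp)/|p|^2$ on $p\neq0$, where $\Xi$ is a finite measure on $\nabla$, we get the $\Xi$-coalescent. If all events satisfy $p_2=0$, we say that there are \emph{no simultaneous mergers}. In the Poisson case this gives the $\Lambda$-coalescents. Further instances are deterministic time changes of these processes \cite{Fr}, random time changes, events arriving in clusters, and coalescents conditioned on a pedigree \cite{ABFW}.

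\paragraph{Notation.} For a sample of size $n\ge2$ let $N_n(t)$ be the number of lineages at time $t$, and $\widehat N_{n,a}(t)$ the number of those carrying $a$ leaves. The length of order $a$ and the total length are
\[ \widehat\ell_{n,a}:=\int_0^\infty\widehat N_{n,a}(t)\,dt\ ,\ 1\le a\le n-1\ ,\qquad \ell_n:=\sum_{a=1}^{n-1}\widehat\ell_{n,a}=\int_0^\infty N_n(t)I_{\{N_n(t)\ge2\}}\,dt\ . \]
In the infinite sites model with mutation rate $\theta$ the expected site frequency spectrum is $(\theta\,\E[\widehat\ell_{n,a}])_a$, and the number $S(n)$ of segregating sites has mean $\theta\,\E[\ell_n]$. Let $T$ be the coalescence time of two lineages and
\[ H(t):=\Pp(T>t)\ . \]
We assume $\E[T]<\infty$ throughout. The \emph{Kingman counterpart} of the coalescent is Kingman's coalescent run with the deterministic clock $-\log H(t)$. It has the same function $H$. Its lengths are marked by a superscript $K$.

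\paragraph{Definition.} {\em We call a $p$-event moderate if}
\[ \sum_{i\ge1}p_i(2-p_i)\le1\ . \]

\noindent
An event with a single family is moderate, whatever its size. So is any event with $\sum_{i\ge 1} p_i\le1/2$. Our first result concerns the total length. Put
\[ \kappa_{n,k}:=2(2k-1)\prod_{i=0}^{k-1}\frac{n-i}{n+i}\ . \]

\begin{Theorem}\label{T1} Suppose that almost surely all events are moderate. Then for all $n\ge2$
\begin{equation}\label{main}
\E[\ell_n]\ \ge\ \E[\ell_n^K]=\sum_{\substack{2\le k\le n\\ k\text{ even}}}\kappa_{n,k}\int_0^\infty H(t)^{\binom k2}\,dt\ .
\end{equation}
For any given $n\ge4$ equality holds if and only if the coalescent has the same law as its Kingman counterpart.
\end{Theorem}

\noindent
Thus, if a Kingman model with variable population size is fitted exactly to pairs of genes, then for every $n\ge4$ it predicts too few segregating sites, unless it is the true model. The discrepancy in \eqref{main} is a signature of departure from that model whose sign no demography can reverse.

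Der and Plotkin \cite{DP} considered $\Lambda$-coalescents with $\Lambda([0,1])=1$ at constant population size. They conjectured that for each $n$ the mean of $S(n)$ is smallest for Kingman's coalescent and largest for the star-shaped one, and they supported this by a reduction to point masses, by asymptotics in $n$ and by numerical evidence. Theorem \ref{T1} with $H(t)=e^{-t}$ proves the first assertion. The second is the elementary bound $\E[\ell_n]\le n\E[T]$, see \eqref{upper} below. Another extremal property of Kingman's coalescent was found in \cite{BBL1}: among these $\Lambda$-coalescents it comes down from infinity fastest as $t\to0$.

\paragraph{Examples.} (i) Let all events be moderate and let $T$ have a nondecreasing hazard rate, as for a population of constant or growing size. Then $H(t)^m\ge H(mt)$ for $m\in\mathbb N$, and the integrals in \eqref{main} are at least $\E[T]/\binom k2$. Since $\sum_{k\text{ even}}\kappa_{n,k}/\binom k2$ is the mean length of the standard Kingman coalescent, we get
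\[ \E[S(n)]\ \ge\ 2\theta\,\E[T]\sum_{a=1}^{n-1}\frac1a\ . \]
In other words, the numerator of Tajima's $D$ \cite{Taj} has a nonpositive mean.

(ii) Some condition on the events is needed. Let $A=0$. At time 1 let there be an event with $d$ families of size $m/d$ each, where $0<m\le1$, and at time 2 let all lineages merge. With $s_j:=m^j/d^{j-1}$ we have, as $d\to\infty$,
\begin{align*}
\E[\ell_4]-\E[\ell_4^K]&=4-6s_2+4s_3-2s_4-\tfrac{18}5(1-s_2)-\tfrac25(1-s_2)^6\\
&=\frac{m^3(4-6m)}{d^2}+O(d^{-3})\ .
\end{align*}
Hence the sufficient condition $\sum_i p_i\le1/2$ cannot be relaxed beyond $2/3$. We do not know the optimal constant. \qed

\mbox{}\\
We turn to the whole spectrum. By a \emph{convex weight} we mean a real sequence $c=(c_1,\ldots,c_{n-1})$ with $c_a=c_{n-a}$ and with $c_{a-1}-2c_a+c_{a+1}\ge0$ for $2\le a\le n-2$. Let
\[ L_n(c):=\sum_{a=1}^{n-1}c_a\,a(n-a)\,\widehat\ell_{n,a}\ . \]

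\begin{Theorem}\label{T2} Suppose that almost surely there are no simultaneous mergers. Then for all $n\ge2$ and all convex weights $c$
\[ \E[L_n(c)]\ \ge\ \E[L_n^K(c)]\ . \]
\end{Theorem}

\noindent
A mutation carried by $a$ individuals separates $a(n-a)$ pairs. Therefore $c\equiv1$ gives the value $n(n-1)\E[T]$ on both sides, and the numbers $a(n-a)\E[\widehat\ell_{n,a}]$ describe how the pairwise diversity is divided among the frequency classes. The theorem says that this division, symmetrized under $a\mapsto n-a$, is smallest in the convex order for the Kingman counterpart. Multiple mergers always shift diversity towards the two ends of the spectrum. The weight $c=(1,0,\ldots,0,1)$ yields the excess of singletons in the folded spectrum,
\[ \E[\widehat\ell_{n,1}+\widehat\ell_{n,n-1}]\ \ge\ \E[\widehat\ell^K_{n,1}+\widehat\ell^K_{n,n-1}]\ . \]
The weight $c_a=-a(n-a)$ yields a deficit of common variants, and $c_a=1/(a(n-a))$ leads back to the total length.

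\paragraph{Remark.} The proofs show that both theorems hold before integration over time. For each $t$ the expectations of $N_n(t)I_{\{N_n(t)\ge2\}}$ and of $\sum_a c_a\,a(n-a)\widehat N_{n,a}(t)$, respectively, are at least those of the Kingman counterpart. \qed

\mbox{}\\
At constant population size no condition on the events is required at all. For $\Xi(\nabla)=1$ we have $H(t)=e^{-t}$, and the counterpart is the standard Kingman coalescent.

\begin{Theorem}\label{T3} Consider any $\Xi$-coalescent with $\Xi(\nabla)=1$. Then for all $n\ge2$ and all convex weights $c$
\[ \E[L_n(c)]\ \ge\ \E[L^K_n(c)]=n\sum_{a=1}^{n-1}c_a\ . \]
Equality holds if and only if $c$ is constant or $\Xi=\delta_0$.
\end{Theorem}

\noindent
In particular, every such coalescent satisfies for $n\ge3$
\[ \E[\ell_n]\ge\sum_{a=1}^{n-1}\frac2a\quad\text{and}\quad\E[\widehat\ell_{n,1}+\widehat\ell_{n,n-1}]\ge\frac{2n}{n-1}\ . \]
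Our last theorem strengthens the first of these bounds in two ways.

\begin{Theorem}\label{T4} Consider any $\Xi$-coalescent with $\Xi(\nabla)=1$, and let $n\ge2$.

{\em (i)} For every nondecreasing convex function $f:\mathbb R\to\mathbb R$
\[ \E[f(\ell_n)]\ \ge\ \E[f(\ell^K_n)]\ . \]

{\em (ii)} For every $u>0$ the expectation of $\int_0^uN_n(t)I_{\{N_n(t)\ge2\}}\,dt$ is at least its value for Kingman's coalescent.
\end{Theorem}

\noindent
By (i) Kingman's coalescent minimizes all moments of the total length of order at least one. Part (ii) concerns growing populations. If the coalescent is run at a deterministic speed which is nondecreasing backwards in time, then its length becomes $\int\eta(t)N_n(t)I_{\{N_n(t)\ge2\}}\,dt$ with a nonincreasing function $\eta$. Hence under any such growth the inequality \eqref{main} holds for all $\Xi$, moderate or not.

\mbox{}\\
Let us indicate the methods. By the well-known duality with allele frequency processes (see \cite{BLG}), a $p$-event acts on polynomials as an operator $P_p$, and Kingman's coalescent acts as the Wright-Fisher semigroup $(K_\tau)$. The two have the same effect on a pair of lineages if $\tau$ equals
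\[ \tau(p):=-\log(1-|p|^2)\ . \]
We exchange the events one at a time for pieces of diffusion, by following the path
\[ s\mapsto K_{\tau(p)-\tau(sp)}P_{sp}\ ,\quad 0\le s\le1\ . \]
Its derivative is a difference of averages of second derivatives, and the main work is to determine its sign. Averages of this kind appear in Griffiths' representation \cite{Gr} of the $\Lambda$-Fleming-Viot generator. Since the exchange is made for a fixed environment, the law of the environment enters only at the end, through Jensen's inequality.

By Example (ii) this exchange cannot work for all events. Theorems \ref{T3} and \ref{T4} rest instead on an integrated inequality valid for every $p$. To obtain it we lay out the families in random order on the unit interval, as for the bridges in \cite{BLG}, and compare with the trapezoidal rule.

Section 2 introduces the operators, and Section 3 contains three comparison inequalities for a single event. The theorems are derived from them in Sections 4 to 7.

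\section{Properties of the sampling operators}

Let $\Pi$ be an exchangeable random partition of $\mathbb N$. Colour its blocks independently with probability $x\in[0,1]$, and let $Y(x)$ be the asymptotic frequency of the coloured integers. For a polynomial $h$ put
\[ P_\Pi h(x):=\E[h(Y(x))]\ . \]
For the partition generated by a $p$-event this operator is
\[ P_ph(x)=\E\Big[h\Big(p_0x+\sum_{i\ge1}p_iB_i\Big)\Big] \]
with independent Bernoulli($x$) variables $B_i$. By Kingman's paintbox theorem \cite{Ki} every $P_\Pi$ is a mixture of the operators $P_p$. We call $p$ \emph{finite} if it has finitely many positive entries. For any $p$, the polynomial $P_ph$ is the limit of the corresponding polynomials for the finite truncations of $p$. All limits of polynomials below are taken at bounded degree, so that pointwise convergence entails convergence of the coefficients.

We write
\[ w(x):=x(1-x)\ ,\qquad J(h):=\partial_xh(0)\ . \]
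Note that $J(h)\ge0$ if $h(0)=0$ and $h\ge0$ on $[0,1]$. Let $\mathcal C$ be the cone of all polynomials $w\varphi$ such that $\varphi$ is convex on $[0,1]$ and $\varphi(x)=\varphi(1-x)$. It contains $h_1:=0$ and, for $n\ge2$,
\begin{equation}\label{hn}
h_n(x):=1-x^n-(1-x)^n=w(x)\sum_{j=0}^{n-2}\big(x^j+(1-x)^j\big)\ .
\end{equation}
Bernstein polynomials of convex sequences are convex. Hence for a convex weight $c$ the cone also contains
\begin{equation}\label{hc}
\begin{split}
h_c(x)&:=\sum_{a=1}^{n-1}c_a\,a(n-a)\binom nax^a(1-x)^{n-a}\\
&\phantom{:}=n(n-1)w(x)\sum_{a=1}^{n-1}c_a\binom{n-2}{a-1}x^{a-1}(1-x)^{n-1-a}\ .
\end{split}
\end{equation}

\begin{Lemma}\label{L1} Let $N$ be the number of blocks of $\Pi$ restricted to $\{1,\ldots,n\}$, and $\widehat N_a$ the number of those of size $a$.

{\em (i)} $P_\Pi$ preserves nonnegativity on $[0,1]$, does not raise degrees and commutes with the reflection $x\mapsto1-x$. If the blocks of $\Pi$ are merged according to an independent exchangeable partition $\Pi'$, the resulting partition has the operator $P_{\Pi'}P_\Pi$.

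{\em (ii)} We have $P_\Pi h_n=\E[h_N]$ and
\[ J(P_\Pi h_n)=\E[N;N\ge2]\ ,\qquad J(P_\Pi h_c)=\E\Big[\sum_{a=1}^{n-1}c_a\,a(n-a)\widehat N_a\Big]\ . \]

{\em (iii)} $P_\Pi$ maps $\mathcal C$ into itself.
\end{Lemma}

\begin{proof} (i) By de Finetti's theorem $P_\Pi$ maps $\binom nax^a(1-x)^{n-a}$ to the probability that exactly $a$ of the integers $1,\ldots,n$ are coloured. In particular it maps $x^n$ to $\E[x^N]$. This gives the claims on degrees and on composition. The other two are clear.

(ii) The polynomial $P_\Pi h_n$ is the probability that $1,\ldots,n$ are neither all coloured nor all uncoloured, which is $\E[h_N]$. Also $J(h_k)=k$ for $k\ge2$. For $a\ge1$ the probability of exactly $a$ coloured integers is $\E[\widehat N_a]x+O(x^2)$, which gives the last formula.

(iii) It suffices to consider $P_p$ with $p=(p_1,\ldots,p_d)$ finite. Let
\begin{equation}\label{I}
\mathcal I:=\{(l,m)\in\{0,\ldots,d\}^2:\ l\ne m\text{ or }l=m=0\}\ .
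\end{equation}
Multiplying out $Y(1-Y)$ we get
\[ P_p(w\varphi)(x)=w(x)\sum_{(l,m)\in\mathcal I}p_lp_m\,\E[\varphi(Y_{lm}(x))]\ , \]
where $Y_{lm}$ arises from $Y$ by setting $B_l=1$ if $l\ge1$ and $B_m=0$ if $m\ge1$. The second derivative of $\E[\varphi(Y_{lm}(x))]$ is a nonnegative combination of values of $\varphi''$, of increments of $\varphi'$ and of mixed second differences of $\varphi$. All of these are nonnegative. The symmetry is preserved by (i).
\end{proof}

\noindent
From \eqref{hn} we see that $h_k/k$ is nonincreasing in $k\ge2$. Thus Lemma \ref{L1} gives $\E[N_n(t);N_n(t)\ge2]\le nH(t)$, and in any environment
\begin{equation}\label{upper}
\E[\ell_n]\le n\E[T]<\infty\ ,
\end{equation}
with equality in the first inequality for star-shaped trees.

Let $K_\tau$ be the operator of Kingman's coalescent at time $\tau$, and $K_\infty$ that of the partition with one block. Checking on monomials we find $K_\tau=e^{\tau G}$ with $G:=\frac12w\,\partial_x^2$. In particular $K_\tau w=e^{-\tau}w$.

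\begin{Lemma}\label{L2} {\em (i)} We have $J(K_\tau h_n)=g_n(e^{-\tau})$, where
\[ g_n(y):=\sum_{\substack{2\le k\le n\\ k\text{ even}}}\kappa_{n,k}\,y^{\binom k2}\ . \]

{\em (ii)} For $0<\tau<\infty$ there are numbers $\pi_k(\tau)\ge0$ such that for all polynomials $h$ divisible by $w$
\[ J(K_\tau h)=\sum_{k\ge2}\pi_k(\tau)\,k(k-1)\int_0^1(1-x)^{k-2}h(x)\,dx\ . \]

{\em (iii)} For $h\in\mathcal C$ the function $y\mapsto J(K_{-\log y}h)$ is continuous and convex on $[0,1]$.
\end{Lemma}

\begin{proof} (i) By Tavar\'e \cite{Tav} the number $N$ of blocks of Kingman's $n$-coalescent at time $\tau$ satisfies
\[ \E[N]=\frac12\sum_{k=1}^n\kappa_{n,k}e^{-\binom k2\tau}\ ,\qquad\Pp(N=1)=\frac12\sum_{k=1}^n(-1)^{k-1}\kappa_{n,k}e^{-\binom k2\tau}\ . \]
Subtract and use Lemma \ref{L1} (ii).

(ii) At time $\tau>0$ Kingman's coalescent on $\mathbb N$ has finitely many blocks. Given that there are $k$ of them, their frequencies in random order are uniformly distributed on the simplex \cite{Ki}, so that for $k\ge2$ each has density $(k-1)(1-x)^{k-2}$. For finite $p$ with $p_0=0$ we have $J(P_ph)=\sum_ih(p_i)$. The claim follows with $\pi_k(\tau)$ the probability of $k$ blocks.

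(iii) Write $K_\tau h=e^{-\tau}w\varphi_\tau$. By Lemma \ref{L1} (iii) $\varphi_\tau$ is convex and symmetric, and it is bounded uniformly in $\tau$. It solves
\[ \partial_\tau\varphi_\tau=\tfrac12w\varphi_\tau''+(1-2x)\varphi_\tau'\ . \]
For $u(\tau):=\varphi_\tau(0)$ this gives
\[ u'(\tau)=\varphi_\tau'(0)\le0\ ,\qquad u''(\tau)=\tfrac32\varphi_\tau''(0)-2\varphi_\tau'(0)\ge0\ . \]
The function in question is $y\,u(-\log y)$. It tends to $0$ as $y\to0$, and its second derivative is $(u''-u')/y\ge0$.
\end{proof}

\noindent
For the interpolation we pass to the variable $v=1-2x\in[-1,1]$. From here up to the end of the proof of Proposition \ref{P2}, polynomials are functions of $v$ and primes refer to $v$. Then $G=\frac12(1-v^2)\partial_v^2$, the cone $\mathcal C$ consists of the polynomials $(1-v^2)\varphi$ with $\varphi$ even and convex on $[-1,1]$, and
\[ P_ph(v)=\E[h(Z)]\ ,\qquad Z:=p_0v+\sum_{i\ge1}p_i\varepsilon_i\ , \]
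with independent signs $\varepsilon_i=\pm1$ of mean $v$.

Let $p=(p_1,\ldots,p_d)$ be finite with $p_d>0$ and $|p|<1$. Let $Z_l$ arise from $Z$ on replacing $\varepsilon_l$ by an independent uniform variable on $[-1,1]$, and $Z_{lm}$ on replacing both $\varepsilon_l$ and $\varepsilon_m$ in this way. The index $0$ means no replacement. With $\mathcal I$ from \eqref{I}, whose total weight $\sum_{\mathcal I}p_lp_m$ is $1-|p|^2$, we define
\begin{equation}\label{R}
R_p\psi(v):=\sum_{(l,m)\in\mathcal I}\frac{p_lp_m}{1-|p|^2}\,\E[\psi(Z_{lm})]-\sum_{l=1}^d\frac{p_l^2}{|p|^2}\,\E[\psi(Z_l)]\ .
\end{equation}
This operator maps even polynomials to even polynomials.

\begin{Lemma}\label{L3} For such $p$, any polynomial $h$, $\psi:=-h''$ and $0<s\le1$ we have
\begin{equation}\label{deriv}
\partial_sP_{sp}h-\big(\partial_s\tau(sp)\big)\,GP_{sp}h=s|p|^2(1-v^2)R_{sp}\psi\ .
\end{equation}
Consequently
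\begin{equation}\label{interp}
P_ph-K_{\tau(p)}h=|p|^2\int_0^1s\,K_{\tau(p)-\tau(sp)}\big[(1-v^2)R_{sp}\psi\big]\,ds\ .
\end{equation}
\end{Lemma}

\begin{proof} By scaling it suffices to prove \eqref{deriv} at $s=1$, and by expansion in powers of $z$ it suffices to take $h(v)=e^{zv}$. Put
\begin{equation}\label{AU}
C_l:=\cosh(zp_l)+v\sinh(zp_l)\ ,\quad U_l:=\frac{\sinh(zp_l)}{zp_l}\ ,\quad F:=e^{zp_0v}\prod_{l=1}^dC_l\ .
\end{equation}
Then $F=P_ph$. The functions $F_l:=\E[e^{zZ_l}]$ and $F_{lm}:=\E[e^{zZ_{lm}}]$ arise from $F$ on replacing the respective factors $C$ by $U$. We have
\[ \partial_vC_l=zp_lU_l\ ,\qquad p_l\,\partial_{p_l}C_l-zp_lv\,C_l=(1-v^2)z^2p_l^2U_l\ . \]
It follows that
\[ \partial_v^2F=z^2\sum_{(l,m)\in\mathcal I}p_lp_mF_{lm}\ ,\qquad\partial_sP_{sp}h\big|_{s=1}=(1-v^2)z^2\sum_{l=1}^dp_l^2F_l\ . \]
Since $\partial_s\tau(sp)|_{s=1}=2|p|^2/(1-|p|^2)$, this is \eqref{deriv}. Formula \eqref{interp} follows by integrating the derivative of $s\mapsto K_{\tau(p)-\tau(sp)}P_{sp}h$.
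\end{proof}

\section{Some general comparison inequalities}

The first proposition says that a sample is at least as likely to be polymorphic after a moderate event as after a piece of Wright-Fisher diffusion causing the same loss of heterozygosity. This holds for every initial allele frequency.

\begin{Proposition}\label{P1} There are constants $\delta_n\ge0$, positive for $n\ge4$, such that for all moderate $p$, all $n\ge2$ and all $v\in[-1,1]$
\[ P_ph_n(v)\ \ge\ K_{\tau(p)}h_n(v)+\delta_n\,p_1^4\,(1-|p|^2)(1-v^2)\ . \]
\end{Proposition}

\begin{proof} The cases $|p|=0$ and $|p|=1$ are trivial. Truncations of a moderate $p$ are moderate, so we may assume that $p=(p_1,\ldots,p_d)$ is as in Lemma \ref{L3}.

(i) For power series in $z$ and $v$ write $\succeq$ for coefficientwise domination. In the notation \eqref{AU} we have $C_l\succeq U_l\succeq0$. Hence $\gamma_l:=F-F_l\succeq0$, with $\gamma_0:=0$. For distinct $l,m\ge1$ the series $F-F_l-F_m+F_{lm}$ is the product of $(C_l-U_l)(C_m-U_m)$ and the remaining factors of $F$. Therefore
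\begin{equation}\label{subadd}
\gamma_l+\gamma_m\succeq F-F_{lm}\quad\text{for all }(l,m)\in\mathcal I\ .
\end{equation}
For $1\le l<m$ the difference $\gamma_l-\gamma_m$ is the product of $U_mC_l-U_lC_m$ and the remaining factors. With $\operatorname{sh}(y):=\sinh(y)/y$ the addition formulas give
\[ U_mC_l-U_lC_m=vz(p_l-p_m)U_lU_m+\frac{p_l^2-p_m^2}{2p_lp_m}\Big(\operatorname{sh}\big(z(p_l+p_m)\big)-\operatorname{sh}\big(z(p_l-p_m)\big)\Big)\ . \]
As $p_l\ge p_m$, this series has nonnegative coefficients. Thus
\begin{equation}\label{mono}
\gamma_1\succeq\gamma_2\succeq\cdots\succeq\gamma_d\succeq0\ .
\end{equation}

(ii) Put
\[ a_l:=\frac{p_l^2}{|p|^2}\ ,\qquad b_l:=\frac{2p_l(1-p_l)}{1-|p|^2}\ ,\qquad b:=\sum_{l=1}^db_l\ . \]
From \eqref{R} and \eqref{subadd},
\[ R_p(e^{z\,\cdot})=\sum_{l=1}^da_l\gamma_l-\sum_{(l,m)\in\mathcal I}\frac{p_lp_m}{1-|p|^2}(F-F_{lm})\ \succeq\ \sum_{l=1}^d(a_l-b_l)\gamma_l\ . \]
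The ratios $b_l/a_l$ are nondecreasing in $l$, and the $a_l$ sum to one. Hence $\sum_{l\le j}b_l\le b\sum_{l\le j}a_l$ for all $j$. Summation by parts and \eqref{mono} yield
\begin{equation}\label{Rpos}
R_p(e^{z\,\cdot})\succeq(1-b)\sum_{l=1}^da_l\gamma_l\ ,\quad\text{where}\quad1-b=\frac{1-\sum_lp_l(2-p_l)}{1-|p|^2}\ge0\ .
\end{equation}

(iii) Along with $p$, each $sp$ with $0<s\le1$ is moderate. By \eqref{Rpos}, $R_{sp}$ maps each even monomial to an even polynomial with nonnegative coefficients, which is nonnegative on $[-1,1]$. For $s\le1/4$ the number $1-b$ belonging to $sp$ is at least $1/2$. The coefficient of $z^2v^0$ in the corresponding $\gamma_1$ is $s^2p_1^2/3$. Hence for these $s$
\[ R_{sp}(v^2)\ge\frac{s^2p_1^4}{3|p|^2}\quad\text{on }[-1,1]\ . \]
Now
\[ -h_n''=n(n-1)2^{-n}\big((1+v)^{n-2}+(1-v)^{n-2}\big) \]
is even with nonnegative coefficients, and that of $v^2$ is positive for $n\ge4$. The claim follows from \eqref{interp}, because $K_\tau$ preserves nonnegativity and $K_\tau(1-v^2)\ge(1-|p|^2)(1-v^2)$ for $\tau\le\tau(p)$.
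\end{proof}

\noindent
For general $h\in\mathcal C$ we compare the two operators after applying the functionals $JK_\tau$.

\begin{Proposition}\label{P2} Let $p\in\nabla$ satisfy $p_2=0$. Then for all $h\in\mathcal C$ and $\tau\ge0$
\[ J(K_\tau P_ph)\ \ge\ J(K_{\tau+\tau(p)}h)\ . \]
\end{Proposition}

\begin{proof} We identify $p$ with the number $p_1$, which we may assume to lie in $(0,1)$, and put $q:=1-p$. Let $h=(1-v^2)\varphi$ and $\psi=-h''$. Here \eqref{R} reads $R_p\psi=\frac q{1+p}\Delta$ with the even polynomial
\begin{equation}\label{Delta}
\Delta(v):=\frac{1+v}2\psi(qv+p)+\frac{1-v}2\psi(qv-p)+\frac{h'(qv+p)-h'(qv-p)}{2p}\ .
\end{equation}
Apply $JK_\tau$ to \eqref{interp} and use Lemma \ref{L2} (ii). The polynomials $(1-x)^{k-2}=((1+v)/2)^{k-2}$ have nonnegative coefficients in $v$. So it suffices to show that for all $p\in(0,1)$ and all integers $j\ge0$
\[ D_j:=\int_{-1}^1v^{2j}(1-v^2)\Delta(v)\,dv\ \ge\ 0\ . \]

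(i) We begin with $j=0$. Let $\Phi(p):=(1-p^2)^{-1}\int_{-1}^1P_ph\,dv$. For polynomials $g$ vanishing at $\pm1$, two partial integrations give $\int_{-1}^1Gg\,dv=-\int_{-1}^1g\,dv$. Hence integration of \eqref{deriv} shows that $D_0$ is a positive multiple of $\Phi'(p)$. Since $h$ is even, the substitution $y=qv+p$ gives
\[ \Phi(p)=\int_0^1(1-y^2)\varphi(y)k(p,y)\,dy\ ,\qquad k(p,y):=\frac{(1-2p+y)^++(1-2p-y)^+}{q^3(1+p)}\ . \]
We compute
\[ q^3(1+p)\,\partial_pk(p,y)=\begin{cases}\frac{2+4p}{1-p^2}(1-2p+y)-2&\text{for }y>|1-2p|\ ,\\[1mm] -\frac{12p^2}{1-p^2}&\text{for }y<1-2p\ ,\\[1mm] 0&\text{for }y<2p-1\ .\end{cases} \]
Thus there is a $y_0\in[0,1]$ such that $\partial_pk\le0$ below $y_0$ and $\partial_pk\ge0$ above it. For constant $\varphi$ the function $\Phi$ is constant, since $P_p(1-v^2)=(1-p^2)(1-v^2)$. As $\varphi$ is nondecreasing on $[0,1]$, we obtain
\[ \Phi'(p)=\int_0^1(1-y^2)\big(\varphi(y)-\varphi(y_0)\big)\partial_pk(p,y)\,dy\ge0\ . \]

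(ii) For general $j$ we decompose
\[ \varphi(y)=\varphi(0)+\int_0^1\big((y-u)^++(-y-u)^+\big)\varphi''(u)\,du\ . \]
The constant contributes nothing to $\Delta$, and the two kinks contribute equally to $D_j$. The kink $(y-u)^+$ corresponds to
\[ h'(y)=(1+2uy-3y^2)I_{\{y>u\}}\ ,\qquad\psi(y)=(6y-2u)I_{\{y>u\}}-(1-u^2)\delta_u(y)\ . \]
After integration against $\varphi''(u)\,du$ the Dirac term becomes the ordinary function $(1-y^2)\varphi''(y)I_{\{y>0\}}$. Inserting this into \eqref{Delta} we get
\begin{equation}\label{Dnu}
D_j=2\int_0^1\varphi''(u)\int v^{2j}\,\nu_u(dv)\,du
\end{equation}
with the signed measures on $[-1,1]$
\begin{align*}
\nu_u(dv):={}&(1-v^2)\big(6pv\,I_{\{v>\beta\}}+d(v)I_{\{\alpha<v<\beta\}}\big)\,dv\\
&-\frac{1+u}2(1-\alpha^2)^2\delta_\alpha(dv)-\frac{1-u}2(1-\beta^2)^2\delta_\beta(dv)\ .
\end{align*}
Here
\[ \alpha:=\max\Big(\frac{u-p}q,-1\Big)\ ,\qquad\beta:=\min\Big(\frac{u+p}q,1\Big)\ , \]
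so that $|\alpha|\le\beta$, and
\[ d(v):=(1+v)(3y-u)+\frac{1+2uy-3y^2}{2p}\quad\text{with }y=qv+p\ . \]
In \eqref{Dnu}, $\varphi''$ may be any even polynomial which is nonnegative on $[0,1]$, and the total mass of $\nu_u$ is continuous in $u$. Therefore step (i) implies
\begin{equation}\label{mass}
\nu_u([-1,1])\ge0\ .
\end{equation}
It remains to prove $\int v^{2j}\,d\nu_u\ge0$ for $j\ge1$ and fixed $u\in(0,1)$.

(iii) We need three bounds on $d$:
\begin{align}
d(v)&\ge\frac{(1-u)^2}{2p}&&\text{for }\max(\alpha,0)\le v\le\beta\ ,\label{d1}\\
d(v)+d(-v)&\ge\frac1p&&\text{for }0\le v\le|\alpha|\ ,\text{ if }u<p\ ,\label{d2}\\
d(v)&\ge2(1+u)v&&\text{for }0\le v\le\beta\ ,\text{ if }u<p\ .\label{d3}
\end{align}
For \eqref{d1} put $\zeta:=y-u$, so that $0\le\zeta\le\min(2p,1-u)$. Then
\[ d(v)=(1+v)(2u+3\zeta)+\frac{1-u^2-4u\zeta-3\zeta^2}{2p}\ge\frac{1-u^2-2u\zeta}{2p}\ge\frac{(1-u)^2}{2p}\ . \]
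For the other two we expand
\[ 2p\,d(v)=1+3p^2+\big(6p^2+2u(1-2p)\big)v+3q(3p-1)v^2\ . \]
Now \eqref{d2} follows from $3p-1\ge-q$ and $qv\le p$. For \eqref{d3} consider
\[ 2p\big(d(v)-2(1+u)v\big)=1+3p^2+\big(6p^2-4p+2u(1-4p)\big)v+3q(3p-1)v^2\ . \]
If $p\ge1/3$, then $u(1-4p)\ge p(1-4p)$, and the right-hand side is at least $1+3p^2-(2p+2p^2)v\ge(1-p)^2$. If $p<1/3$, then $u(1-4p)\ge-p^2$ and $qv\le2p$, and it is at least $1+3p^2-(10p-22p^2)v\ge(1-5p)^2$.

(iv) Let $m(r):=\nu_u(\{|v|>r\})$ and $B:=1-\beta^2$. Then
\[ \int v^{2j}\,d\nu_u=2j\int_0^1r^{2j-2}\,r\,m(r)\,dr\ . \]
For $r\ge\beta$ we have $m(r)=\frac32p(1-r^2)^2$, and therefore $\int_\beta^1r\,m(r)\,dr=pB^3/4$. Since $r^{2j-2}$ is nondecreasing, it suffices to show that the negative part $m^-$ satisfies
\begin{equation}\label{goal}
\int_0^\beta r\,m^-(r)\,dr\le\frac{pB^3}4\ .
\end{equation}
For $|\alpha|<r<\beta$ we have by \eqref{d1} and by $1-u-3p\le q(1-u)$
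\[ m(r)=-\frac{1-u-3p}2B^2+\int_r^\beta(1-v^2)d(v)\,dv\ge-\frac{q(1-u)}2B^2+\frac{B(1-u)^2}{2p}(\beta-r)\ . \]
The negative part of this lower bound is a triangle of area $q^2pB^3/4$. Thus
\begin{equation}\label{dip1}
\int_{|\alpha|}^\beta r\,m^-(r)\,dr\le\beta q^2\,\frac{pB^3}4\ .
\end{equation}
If $u\ge p$, then $\alpha\ge0$, and $m(r)=\nu_u([-1,1])\ge0$ for $r<\alpha$ by \eqref{mass}. So \eqref{goal} holds in this case.

If $u<p$, then $\alpha<0$, and for $r<|\alpha|$
\begin{align*}
m(r)={}&-\frac{1-u-3p}2B^2+\int_{|\alpha|}^\beta(1-v^2)d(v)\,dv-\frac{1+u}2(1-\alpha^2)^2\\
&+\int_r^{|\alpha|}(1-v^2)\big(d(v)+d(-v)\big)\,dv\ .
\end{align*}
By \eqref{d3} the first integral is at least $\frac{1+u}2\big((1-\alpha^2)^2-B^2\big)$. Together with \eqref{d2} and $1-3p/2\le q$ this gives
\[ m(r)\ge-qB^2+\frac Bp(|\alpha|-r)\ ,\quad\text{hence}\quad\int_0^{|\alpha|}r\,m^-(r)\,dr\le2|\alpha|q^2\,\frac{pB^3}4\ . \]
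In the present case $|\alpha|\le p/q$ and $\beta\le2p/q$. Adding \eqref{dip1} we obtain the bound $4pq\cdot pB^3/4$. This proves \eqref{goal} and the proposition.
\end{proof}

\noindent
We return to the variable $x$. The third inequality needs no assumption on the event. For polynomials $h$ divisible by $w$ put
\[ M(h):=\int_0^1\frac{h(x)}{w(x)}\,dx\ . \]

\begin{Proposition}\label{P3} For all $p\in\nabla$ and $h=w\varphi\in\mathcal C$
\[ M(h)-M(P_ph)\ \le\ |p|^2J(h)\ . \]
The inequality is strict if $p\ne0$ and $\varphi$ is not constant.
\end{Proposition}

\begin{proof} (i) Suppose first that $p=(p_1,\ldots,p_d)$ is finite with $p_0=0$. Let $V_1,\ldots,V_d$ be independent and uniform on $[0,1]$, and realize $Y(x)=\sum_ip_iI_{\{V_i\le x\}}$. Put
\[ l_j:=\sum_{i:V_i<V_j}p_i\ ,\qquad r_j:=l_j+p_j\ . \]
The intervals $[l_j,r_j)$ partition $[0,1)$, and their order is uniformly random. Let $\varrho(y)$ be the length of the interval containing $y$, so that $\int_0^1\varrho(y)\,dy=|p|^2$.

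Given $V_j\le x$, the variable $Y(x)$ has the law of $r_j$ given $V_j=x$. Given $V_j>x$, it has the law of $l_j$ given $V_j=x$. Hence for bounded measurable $g$
\begin{align*}
\int_0^1\frac{\E[Y(x)g(Y(x))]}x\,dx&=\E\Big[\sum_jp_jg(r_j)\Big]\ ,\\
\int_0^1\frac{\E[(1-Y(x))g(Y(x))]}{1-x}\,dx&=\E\Big[\sum_jp_jg(l_j)\Big]\ .
\end{align*}
Since $1/w=1/x+1/(1-x)$, we obtain with $\chi(y):=(y-\frac12)\varphi(y)$
\begin{align}
M(P_ph)&=\E\Big[\sum_jp_j\big((1-r_j)\varphi(r_j)+l_j\varphi(l_j)\big)\Big]\notag\\
&=\E\Big[\sum_jp_j\frac{\varphi(l_j)+\varphi(r_j)}2\Big]-\E\Big[\int_0^1\chi'(y)\varrho(y)\,dy\Big]\ .\label{trap}
\end{align}
The first term is a trapezoidal sum. By convexity it is at least $\int_0^1\varphi\,dx=M(h)$. As $J(h)=\varphi(0)=\varphi(1)$, it remains to show that
\begin{equation}\label{chi}
\E\Big[\int_0^1\chi'(y)\varrho(y)\,dy\Big]\le|p|^2\,\frac{\varphi(0)+\varphi(1)}2\ .
\end{equation}

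(ii) Both sides of \eqref{chi} are linear in $\varphi$. They agree for affine $\varphi$, because the law of the partition is invariant under reflection. So it suffices to consider $\varphi(y)=|y-a|$ with $0<a<1$. Then the right-hand side is $|p|^2/2$, and
\[ \chi'(y)=\tfrac12-(2y-a)I_{\{y<a\}}-(1+a-2y)I_{\{y>a\}}\ . \]
Using reflection once more, we are left with proving that for all $a\in(0,1)$
\begin{equation}\label{centre}
\E\Big[\int_0^a(2y-a)\varrho(y)\,dy\Big]\ge0\ .
\end{equation}

Let $j$ be the random index with $l_j\le a<r_j$, and let $\mathcal A$ be the set of indices of the intervals to the left of it. Given $j$ and $\mathcal A$, these intervals are in uniformly random order. Therefore $\int_0^{l_j}(2y-l_j)\varrho(y)\,dy$ has conditional mean zero. Also $\int_{l_j}^a(2y-a)\,dy=(a-l_j)l_j$. It follows that the expectation in \eqref{centre} equals
\[ \E\Big[\sum_{i\in\mathcal A}(a-l_j)\,p_i(p_j-p_i)\Big]\ . \]
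Consider an order and an index $i\in\mathcal A$ with $p_i>p_j$, and exchange the places of $i$ and $j$. In the new order the interval $i$ ends at the former point $r_j$ and contains $a$, while $j$ lies to its left. This matches each negative term injectively with a nonnegative one. With $\epsilon:=r_j-a>0$ the two terms add up to
\[ (p_j-\epsilon)p_i(p_j-p_i)+(p_i-\epsilon)p_j(p_i-p_j)=\epsilon(p_i-p_j)^2\ge0\ . \]
This proves \eqref{centre}.

(iii) For general $p$ keep $p_1,\ldots,p_d$ and divide the remaining mass, including $p_0$, into $d$ equal families. As $d\to\infty$ the corresponding variables $Y(x)$ converge in $L_2$ to the one belonging to $p$, and the sums of squares converge to $|p|^2$. So the inequality carries over.

Finally, a nonconstant symmetric convex polynomial is strictly convex. The excess of the trapezoid over the integral on an interval of length $p_1>0$ then has a positive lower bound which does not depend on the position of the interval. This gain in \eqref{trap} survives the limit.
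\end{proof}

\section{Proof of Theorem 1}

(i) First let the environment be deterministic. For a bounded time interval $I$ let $P_I$ be the operator of the partition generated by the mergers during $I$, and let
\[ \tau_I:=\int_IdA+\sum_{s\in I}\tau(p(s))\in[0,\infty]\ . \]
Two lineages stay apart during $I$ with probability $e^{-\tau_I}$. We claim that for all $n$
\begin{equation}\label{quenched}
P_Ih_n\ge K_{\tau_I}h_n\quad\text{on }[0,1]\ .
\end{equation}
Suppose that the operators $Q,Q'$ of two exchangeable partitions satisfy $Qh_n\ge K_\tau h_n$ and $Q'h_n\ge K_{\tau'}h_n$ for all $n$. By Lemma \ref{L1} (ii), $Qh_n$ is a convex combination of $h_1,\ldots,h_n$. Hence
\[ Q'Qh_n\ge K_{\tau'}Qh_n\ge K_{\tau'+\tau}h_n\ . \]
If $I$ contains finitely many events, then $P_I$ is a finite product of operators $K_\tau$ and $P_p$, and \eqref{quenched} follows from Proposition \ref{P1}.

In general, delete the events with $|p(s)|\le\epsilon$. This changes the partition of $\{1,\ldots,n\}$ with probability at most $\binom n2\sum_{s\in I}|p(s)|^2I_{\{|p(s)|\le\epsilon\}}$. Thus as $\epsilon\to0$ the modified operators converge to $P_I$ on polynomials, the modified times converge to $\tau_I$, and \eqref{quenched} follows.

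(ii) Now let the environment be random, and put $\mathcal H_t:=\exp(-\tau_{(0,t]})$, so that $\E[\mathcal H_t]=H(t)$. Apply $J$ to \eqref{quenched}. Lemma \ref{L1} (ii), Lemma \ref{L2} (i) and Jensen's inequality give
\begin{equation}\label{two}
\E[N_n(t);N_n(t)\ge2]\ \ge\ \E[g_n(\mathcal H_t)]\ \ge\ g_n(H(t))\ .
\end{equation}
The last expression is the corresponding expectation for the Kingman counterpart. Integration over $t$ yields \eqref{main}.

(iii) Let $n\ge4$ and suppose that equality holds in \eqref{main}. Both sides are finite by \eqref{upper}, so both inequalities in \eqref{two} are equalities for almost all $t$. The function $g_n$ is strictly convex. Using right-continuity we conclude that almost surely $\mathcal H_t=H(t)$ for all $t$.

Next consider an environment with $\mathcal H_t>0$ and with an event $p=p(s)\ne0$ at some time $s\le t$. A moderate event with $|p|<1$ has $p_0>0$, so it leaves $n$ lineages unmerged with positive probability. Because the squares $|p(\cdot)|^2$ are summable, the probability $\pi$ that $n$ lineages stay unmerged during $(0,s)$ is positive. Now $P_{(0,t]}=P_{(s,t]}P_pP_{(0,s)}$, and $h_n$ has weight $\pi$ in the convex combination $P_{(0,s)}h_n$. Repeating step (i) with the additional term from Proposition \ref{P1}, we get
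\[ P_{(0,t]}h_n\ge K_{\tau_{(0,t]}}h_n+4\pi\delta_np_1^4\,\mathcal H_t\,w\ . \]
Hence $J(P_{(0,t]}h_n)>g_n(\mathcal H_t)$.

It follows that almost surely there are no events before the time $t^*:=\inf\{t:H(t)=0\}$, and that $A(t)=-\log H(t)$ for $t<t^*$. If $t^*<\infty$, all lineages have merged by time $t^*$. Thus the coalescent has the law of its Kingman counterpart. The converse is obvious. \qed

\section{Proof of Theorem 2}

Fix the environment. We claim that for all bounded intervals $I$, all $\tau\in[0,\infty]$ and all $h\in\mathcal C$
\begin{equation}\label{quenched2}
J(K_\tau P_Ih)\ge J(K_{\tau+\tau_I}h)\ .
\end{equation}
This is an equality if $I$ contains no event, and it is Proposition \ref{P2} if $I$ consists of a single time point. Suppose that it holds for $I$ and for an interval $I'$ following immediately after $I$. By Lemma \ref{L1} (iii) we have $P_Ih\in\mathcal C$, and therefore
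\[ J(K_\tau P_{I'}P_Ih)\ge J(K_{\tau+\tau_{I'}}P_Ih)\ge J(K_{\tau+\tau_{I'}+\tau_I}h)\ . \]
Thus \eqref{quenched2} holds for intervals with finitely many events, and by the approximation from the previous section for all intervals.

Take $\tau=0$, $I=(0,t]$ and $h=h_c$, and average over the environment. Lemma \ref{L1} (ii), Lemma \ref{L2} (iii) and Jensen's inequality give
\[ \E\Big[\sum_{a=1}^{n-1}c_a\,a(n-a)\widehat N_{n,a}(t)\Big]\ \ge\ \E\big[J(K_{-\log\mathcal H_t}h_c)\big]\ \ge\ J(K_{-\log H(t)}h_c)\ . \]
The right-hand side is the corresponding expectation for the Kingman counterpart. Integration over $t$, which is justified by \eqref{upper}, completes the proof. \qed

\section{Proof of Theorem 3}

Let $q_{bk}$ be the rate at which the number of lineages jumps from $b$ to $k<b$. The operator of the $\Xi$-coalescent at time $t$ is $e^{t\mathcal G}$, where $\mathcal Gx^b=\sum_kq_{bk}(x^k-x^b)$, that is
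\[ \mathcal Gh=\Xi(\{0\})\,Gh+\int_{\nabla\setminus\{0\}}(P_ph-h)\,\frac{\Xi(dp)}{|p|^2}\ . \]
For $h\in\mathcal C$ we have by symmetry $-M(Gh)=\frac12(h'(0)-h'(1))=J(h)$. Together with Proposition \ref{P3} and $\Xi(\nabla)=1$ this yields
\begin{equation}\label{gen}
-M(\mathcal Gh)\le J(h)\ ,\quad h\in\mathcal C\ .
\end{equation}
By Lemma \ref{L1} (iii) we may apply \eqref{gen} to $e^{t\mathcal G}h_c$. This polynomial tends to $0$ as $t\to\infty$, since the sample eventually has a single ancestor. Using Lemma \ref{L1} (ii) we obtain
\[ M(h_c)=-\int_0^\infty M(\mathcal Ge^{t\mathcal G}h_c)\,dt\le\int_0^\infty J(e^{t\mathcal G}h_c)\,dt=\E[L_n(c)]\ . \]
From \eqref{hc} we have $M(h_c)=n\sum_ac_a$.

For $\Xi=\delta_0$ there is equality throughout. For constant $c$ both sides equal $n(n-1)c_1$. In all other cases Proposition \ref{P3} shows that the inequality between the integrands is strict at $t=0$, and by continuity also for small $t$. \qed

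\section{Proof of Theorem 4}

By \eqref{hn} we have $M(h_k)=\sum_{j=2}^k2/(j-1)$, and by Lemma \ref{L1} (ii) we have $\mathcal Gh_b=\sum_kq_{bk}(h_k-h_b)$. So \eqref{gen} with $h=h_b$ reads
\[ \sum_{k<b}q_{bk}\sum_{j=k+1}^b\frac2{j-1}\le b\ ,\quad b\ge2\ . \]
Consequently, if a sequence $W(k)$ has increments $W(k)-W(k-1)=2\rho_k/(k-1)$ with $0\le\rho_2\le\rho_3\le\cdots$, then
\begin{equation}\label{drift}
\sum_{k<b}q_{bk}\big(W(b)-W(k)\big)\le b\rho_b\ ,\quad b\ge2\ .
\end{equation}
Both claims follow from this estimate. Write $\ell_n(t):=\int_0^tN_n(s)I_{\{N_n(s)\ge2\}}\,ds$.

(i) For $u\in\mathbb R$ put $W_u(k):=\E[(\ell_k^K-u)^+]$, with $\ell^K_1=0$. The length $\ell^K_k$ is a sum of independent exponential variables with rates $(j-1)/2$, $2\le j\le k$. It therefore has the law of the maximum of $k-1$ independent exponential variables with rate $1/2$. Thus $\Pp(\ell_k^K\le u)=x_u^{k-1}$ for $k\ge2$, where $x_u:=(1-e^{-u/2})^+$. It follows for $k\ge2$ that
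\[ W_u(k)-W_u(k-1)=\int_{u^+}^\infty x_s^{k-2}(1-x_s)\,ds=\frac2{k-1}(1-x_u^{k-1}) \]
and that $-\partial_uW_u(k)=1-x_u^{k-1}$. We apply \eqref{drift} with $\rho_k=1-x_u^{k-1}$ and get
\[ \sum_{k<b}q_{bk}\big(W_u(k)-W_u(b)\big)-b\,\partial_uW_u(b)\ge0\ ,\quad b\ge2\ . \]
This means that $W_{u-\ell_n(t)}(N_n(t))$, $t\ge0$, is a submartingale. It is dominated by $\E[\ell_n^K]+|u|+\ell_n$, and it eventually equals $(\ell_n-u)^+$. Hence
\[ \E[(\ell^K_n-u)^+]\le\E[(\ell_n-u)^+]\quad\text{for all }u\ . \]
On $[0,\infty)$ a nondecreasing convex function is a constant plus a nonnegative mixture of the functions $(\,\cdot-u)^+$. This gives the first claim.

(ii) Now put $W_u(k):=\int_0^ug_k(e^{-s})\,ds$ for $u\ge0$, with $g_1=0$. This is the expected length of Kingman's $k$-coalescent up to time $u$. The backward equation reads
\[ \partial_uW_u(k)=g_k(e^{-u})=k-\binom k2\big(W_u(k)-W_u(k-1)\big)\ ,\quad k\ge2\ . \]
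So the increments have the required form with
\[ \rho_k=1-\frac{g_k(e^{-u})}k=1-J\Big(K_u\frac{h_k}k\Big)\ . \]
Here $\rho_2=1-e^{-u}\ge0$, and $\rho_k$ is nondecreasing because $h_k/k$ is nonincreasing. From \eqref{drift} we obtain
\[ \partial_uW_u(b)+\sum_{k<b}q_{bk}\big(W_u(b)-W_u(k)\big)\le b\ ,\quad b\ge2\ . \]
Hence $\ell_n(t)+W_{u-t}(N_n(t))$, $0\le t\le u$, is a submartingale. Comparing its expectations at the times $0$ and $u$ gives $W_u(n)\le\E[\ell_n(u)]$, which is the second claim. \qed

\end{document}
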